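# Sharp $L^r$ estimates and the range of exactness of Skoda complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a division theorem at every term of the Skoda complex, in $L^r$ for every $0<r\le2$, with an arbitrary plurisubharmonic weight and with the best possible constant. We also determine exactly for which exponents $r$ and degrees $q$ the $L^r$ Skoda complex is always exact. Kim's exactness theorem, in its optimal form, is the qualitative statement at $r=2$.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n$. Let $g=(g_1,\dots,g_p)\not\equiv0$ be holomorphic and let $\psi\not\equiv-\infty$ be plurisubharmonic (psh). Put $\varphi=\log|g|^2$ and $\Lambda^m=\Lambda^m\mathbb C^p$, with its standard norm. The Koszul map $P:\Lambda^m\to\Lambda^{m-1}$ is contraction with $g$, so $Pe_i=g_i$.

For $0<r<\infty$ and $b\in\mathbb R$, let $\mathcal J_r(b)$ be the sheaf of holomorphic germs $f$ for which $|f|^r|g|^{-rb}e^{-\psi}$ is locally integrable. Since $|Pv|\le|g||v|$, for each real $q$ there is a complex

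$$
\mathrm{Skod}^r_q:\quad 0\to\Lambda^p\otimes\mathcal J_r(q-p)\to\cdots\to\Lambda^1\otimes\mathcal J_r(q-1)\to\mathcal J_r(q)\to0 .
$$

The sheaf $\mathcal J_2(b)$ is the multiplier ideal $\mathcal J(b\varphi+\psi)$. Thus $\mathrm{Skod}^2_q$ is the Skoda complex of [EL, K], up to twists by line bundles, which do not affect exactness.

### 1.1. Previous results

- Kim [K, Theorem 1.1] proved that $\mathrm{Skod}^2_q$ is exact for $q=\lfloor p^2/4+p/2+5/4\rfloor$, with an $L^2$ estimate. He also showed that strong openness implies exactness for all $q\ge p$. Guan and Zhou [GZ1] then proved strong openness, so **exactness for $r=2$ and $q\ge p$ is known**.
- For $a>k_0:=\min(n,p-1)$, Skoda [S] solved $Pv=u$ at the right end of the complex, on pseudoconvex domains, with
$$\int|v|^2|g|^{-2a}e^{-\psi}\le\frac a{a-k_0}\int|u|^2|g|^{-2a-2}e^{-\psi}.$$
- Ji obtained this estimate at every term, with the same $k_0$ ([J1, Corollary 5.7], as stated in the introduction of the arXiv version). Twisted variants are in [J2].
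- Takakura [T1, T2] proved sharp $L^2$ estimates with more general weights for generically surjective morphisms, which covers the right end of the complex. He also noted an equality case in Skoda's estimate. Jeong [Je] treats $L^2$ division on compact Kähler manifolds.

All these results concern $r=2$.

### 1.2. New results

In the first theorem we allow line bundles $L$ and $G$, with $g_i\in H^0(X,L)$. A *psh weight* $\psi$ then means a psh function for each choice of local coordinates and frames, such that $|f|^r|g|^{-2a}e^{-\psi}dV$ is a well-defined measure for sections $f$ of $G$. Here $dV$ is Lebesgue measure in the coordinates. Equivalently, $e^{-\psi}$ is a semipositive singular metric on $\frac r2G-aL-K_X$. For a domain in $\mathbb C^n$ with trivial bundles, $\psi$ is any psh function.

**Theorem A.** *Let $X$ be Stein or projective, and let*
$$1\le m\le p,\qquad k=\min(n,p-m),\qquad 0<r\le2,\qquad s=r/2,\qquad a>k .$$
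*Let $\psi$ be a psh weight. Assume one of the following:*

1. *$a+s>k+1$;*
2. *$X$ is Stein and $a+s=k+1$;*
3. *$X$ is Stein and the $g_i$ have no common zero.*

*Let $u\in H^0(X,\Lambda^{m-1}\otimes G\otimes L)$ satisfy $Pu=0$ (no condition if $m=1$), and suppose that the right side of (1) is finite. Then there is $v\in H^0(X,\Lambda^m\otimes G)$ with $Pv=u$ and*

$$
\int_X\frac{|v|^r}{|g|^{2a}}e^{-\psi}dV\le C\int_X\frac{|u|^r}{|g|^{2a+r}}e^{-\psi}dV,
\qquad C=\prod_{j=1}^k\frac{a+s-j}{a-j}. \tag{1}
$$

*The constant $C$ is best possible for every $n,p,m,r$ and $a>k$. If $k\ge1$ and $a\le k$, no finite constant works, even in case 3.*

To my knowledge, the case $r<2$ is new even for Skoda's original problem $m=1$. For example, with two generators on a pseudoconvex domain, one can solve $g_1v_1+g_2v_2=u$ with
$$\int|v|\,|g|^{-3}e^{-\psi}\le2\int|u|\,|g|^{-4}e^{-\psi},$$
and the constant $2$ is optimal.

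For $r=2$ we have $C=a/(a-k)$. This replaces $\min(n,p-1)$ in Ji's estimate by the optimal value $\min(n,p-m)$.

Taking $a=s(q-m)$ shows that, on a pseudoconvex domain, the Skoda complex of *globally* $L^r$-integrable sections is exact with the sharp bounds (1). This holds for $q\ge2p/r$ when $r<2$, and for $q>p$ when $r=2$. The endpoint $r=2$, $q=p$ is treated in Section 7.

**Theorem B.** *Let $n,p\ge2$, $0<r<\infty$ and $q\in\mathbb R$. The complex $\mathrm{Skod}^r_q$ is exact for all $X$ of dimension $n$, all $g$ and all psh $\psi$ if and only if*
$$
r\le2\qquad\text{and}\qquad q\ge p+\Big(\frac2r-1\Big)\min(n,p).
$$

At $r=2$ this is the known range $q\ge p$. For $r>2$, no degree suffices.

### 1.3. Method

The main work is the constant in (1) for $r<2$. The $L^2$ theorem with weight $\psi+(2-r)\log|u|$, followed by Hölder's inequality, gives only the constant $\big(\frac{a+s-1}{a+s-1-k}\big)^s$. That constant blows up as one approaches case 2.

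Instead we minimize a specially chosen nonlinear functional of $|g|^2|v|^2/|u|^2$, which is comparable to the $L^r$ integral. We then apply Hörmander's estimate with a weight built from the minimizer. The required curvature inequality reduces to log-concavity of one explicit function, which we prove by Descartes' rule of signs.

Three ideas are borrowed.

- Putting the unknown section into the weight comes from the $L^{2/m}$ extension theorem of Berndtsson–Păun [BP].
- Multiplying a minimal solution by a function, so that it becomes minimal for another weight, comes from Berndtsson–Charpentier [BC].
- Choosing weights by an ODE to get sharp constants is as in [B, GZ2, T1].

## 2. Results used

Let $Y$ be a Stein manifold with a nowhere vanishing holomorphic $n$-form, and let $dV$ be the associated volume form. Let $S$ be a holomorphic subbundle of a trivial Hermitian bundle on $Y$. Write elements of $T_Y\otimes S$ as $\xi=\sum_j\partial_j\otimes\xi_j$. For a real $(1,1)$-form $\theta=i\sum\theta_{j\bar l}\,dz_j\wedge d\bar z_l$, put $\theta(\xi)=\sum\theta_{j\bar l}\langle\xi_j,\xi_l\rangle$.

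The second fundamental form is
$$\beta\xi=\sum_j\pi^\perp\partial_j\tilde\xi_j .$$
Here the $\tilde\xi_j$ are local holomorphic sections of $S$ extending the $\xi_j$, and $\pi^\perp$ is the projection onto $S^\perp$. For smooth $\phi$, the Gauss–Codazzi formula [D2, Chapters V and VII] gives the Nakano curvature form of $(S,|\cdot|^2e^{-\phi})$, up to the factor $e^{-\phi}$, as

$$\Theta_\phi(\xi)=(i\partial\bar\partial\phi)(\xi)-|\beta\xi|^2. \tag{2}$$

**(H) The Hörmander–Demailly estimate** ([D1, Théorème 4.1], [D2, VIII.6]). Suppose that $\Theta_\phi\ge0$ and that $\psi$ is psh. Put $d\sigma=e^{-\phi-\psi}dV$. Let $f=\sum f_j\,d\bar z_j$ be a smooth $\bar\partial$-closed $S$-valued form such that
$$\Big|\sum_j\langle f_j,\xi_j\rangle\Big|^2\le M\,\Theta_\phi(\xi)\quad\text{for all }\xi,$$
where $0\le M\in L^1(\sigma)$. Then there is a section $y$ of $S$ with $\bar\partial y=f$ and $\int|y|^2d\sigma\le\int M\,d\sigma$.

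As usual, singular $\psi$ is handled by decreasing smooth approximation on relatively compact Stein open sets and weak limits.

**(SO) Strong openness** [GZ1]. If $\Psi$ is psh, $f$ is holomorphic and $|f|^2e^{-\Psi}$ is integrable near $x$, then so is $|f|^2e^{-(1+\delta)\Psi}$ for some $\delta>0$.

We use the following consequence. If $0<r\le2$, $b>0$ and $|u|^r|g|^{-2b}e^{-\psi}$ is integrable near $x$, then so is $|u|^r|g|^{-2b-2\varepsilon}e^{-\psi}$ for some $\varepsilon>0$. To see this, apply (SO) to the components of $u$ with $\Psi=\psi+(2-r)\log|u|+b\varphi$, and note that each summand is locally bounded above.

**(D) Descartes' rule for real exponents** [PS, Part V, Problem 77]. Let $\sum c_jN^{\lambda_j}$ be a nonzero finite real sum with increasing real exponents. Its number of zeros in $(0,\infty)$, counted with multiplicity, is at most the number of sign changes of $(c_j)$.

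## 3. An inequality for minimal solutions

In this section $Y$ is as in Section 2, the line bundles are trivial, and $g$ has no zero on $Y$. Put $\omega=i\partial\bar\partial\varphi$ and
$$S=\ker(P:\Lambda^m\to\Lambda^{m-1}).$$
This is a holomorphic subbundle. For holomorphic $u$ with $Pu=0$, set
$$v_0=|g|^{-2}P^*u=|g|^{-2}\Big(\sum\bar g_ie_i\Big)\wedge u .$$
The identity $PP^*+P^*P=|g|^2$ gives
$$Pv_0=u,\qquad v_0\perp S,\qquad |v_0|=|u|/|g| .$$
The form $\bar\partial v_0$ is $S$-valued, because $P\bar\partial v_0=\bar\partial u=0$.

The next lemma is the Koszul version of Skoda's fundamental inequality.

**Lemma 1.** *With $k=\min(n,p-m)$, every $\xi\in T_Y\otimes S$ satisfies*
$$|\beta\xi|^2\le k\,\omega(\xi),\qquad\Big|\sum_j\langle\partial_{\bar j}v_0,\xi_j\rangle\Big|^2\le k|v_0|^2\omega(\xi).$$

*Proof.* Fix a point. After a constant unitary change of $\mathbb C^p$, we have $g=(0,\dots,0,|g|)$ there, and the fibre of $S$ is $\Lambda^m\mathbb C^{p-1}$. For $i<p$ put
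$$b_{ij}=\partial_jg_i/|g|,\qquad\zeta_i=\sum_jb_{ij}\xi_j .$$
The matrix $(b_{ij})$ has rank at most $d=\min(n,p-1)$. After a further unitary change of $\mathbb C^{p-1}$, we may assume $b_{ij}=0$ for $i>d$. Since $\varphi_{j\bar l}=\sum_{i<p}b_{ij}\bar b_{il}$, we get
$$\omega(\xi)=\sum_{i\le d}|\zeta_i|^2 .$$

Let $\iota_i$ be the adjoint of $e_i\wedge\cdot\,$. Differentiating $P\tilde\xi_j=0$ and using $|\pi^\perp y|=|Py|/|g|$ gives
$$|\beta\xi|=\Big|\sum_{i\le d}\iota_i\zeta_i\Big| .$$
The adjoint of $(\zeta_i)\mapsto\sum\iota_i\zeta_i$ sends $y=\sum y_Ie_I\in\Lambda^{m-1}\mathbb C^{p-1}$ to $(e_i\wedge y)_{i\le d}$. Moreover,
$$\sum_{i\le d}|e_i\wedge y|^2=\sum_I|y_I|^2\,\#\{i\le d:i\notin I\}\le\min(n,p-m)\,|y|^2 .$$
This proves the first inequality.

Differentiating $\langle\tilde\xi_j,v_0\rangle=0$ gives $\sum_j\langle\xi_j,\partial_{\bar j}v_0\rangle=-\langle\beta\xi,v_0\rangle$. The second inequality follows. ∎

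**Lemma 2.** *Let $t$ and $\phi$ be smooth real functions on $Y$. Let $\mu$ be a smooth function of one variable such that $\mu(t)>0$ and $\mu'(t)\ge0$, both bounded on $Y$. Assume*
$$i\partial\bar\partial\phi\ge(k+\mu(t))\,\omega+\mu'(t)\,i\partial t\wedge\bar\partial t, \tag{3}$$
*and put $d\sigma=e^{-\phi-\psi}dV$. Let $v\in L^2(\sigma)$ be a holomorphic solution of $Pv=u$ such that*
$$\int_Y\mu(t)\langle v,h\rangle\,d\sigma=0\quad\text{for all holomorphic sections }h\in L^2(\sigma)\text{ of }S. \tag{4}$$
*Then*
$$\int_Y\big(\mu(t)^2-\mu'(t)\big)|v-v_0|^2d\sigma\le k\int_Y\mu(t)|v_0|^2d\sigma .$$

*Proof.* Write $\mu,\mu'$ for $\mu(t),\mu'(t)$. The difference $w=v-v_0$ is a smooth section of $S$, and $|v|^2=|v_0|^2+|w|^2$. So $v_0$ and $w$ lie in $L^2(\sigma)$.

By (4), $\mu w$ is orthogonal to the holomorphic $L^2(\sigma)$ sections of $S$. It is therefore the $S$-valued solution of least norm of
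$$\bar\partial y=f,\qquad f:=\bar\partial(\mu w)=-\mu\,\bar\partial v_0+\mu'\,\bar\partial t\otimes w .$$

Put $\partial t(\xi)=\sum_j(\partial_jt)\xi_j$. By (2), (3) and Lemma 1,
$$\Theta_\phi(\xi)\ge\mu\,\omega(\xi)+\mu'|\partial t(\xi)|^2\ge0 .$$
By Lemma 1 and Cauchy–Schwarz,
$$
\Big|\sum_j\langle f_j,\xi_j\rangle\Big|
\le\mu|v_0|\sqrt{k\,\omega(\xi)}+\mu'|w|\,|\partial t(\xi)|
\le\big(k\mu|v_0|^2+\mu'|w|^2\big)^{1/2}\,\Theta_\phi(\xi)^{1/2}.
$$
Now (H) gives
$$\int\mu^2|w|^2d\sigma\le\int\big(k\mu|v_0|^2+\mu'|w|^2\big)d\sigma .$$
All terms are finite, so we may rearrange. ∎

## 4. The extremal weight

In this section $k\ge1$, $0<s<1$ and $a>k$. Let $C$ be as in (1), and put
$$c=a+s-1-k .$$
The number $c$ may be negative, but $k+c>0$ and $c+1-s>0$. We write $A\asymp B$ when $A/B$ lies between two positive constants.

**Proposition 3.** *There is a smooth function $\chi$ on $[0,\infty)$ with the following properties, where $\mu=c+\chi'$.*

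- *(a) We have $0\le\chi'\le1-s$, $\mu>0$ and $\mu'\ge0$, and $\mu'$ is bounded.*
- *(b) The function $W$ on $[1,\infty)$ given by $W(e^t)=\mu(t)e^{-\chi(t)}$ is decreasing, and $W(e^t)\asymp e^{-\chi(t)}\asymp e^{(s-1)t}$.*
- *(c) We have $e^{-\chi}\big[k\mu-(e^t-1)(\mu^2-\mu')\big]=C-e^{st}$.*

*Proof.* We construct $W$ first and recover $\chi$ from it.

**Step 1: definition of $W$.** The beta integral
$$\int_1^\infty(x-1)^{k-1}x^{-b}dx=\frac{(k-1)!}{(b-1)\cdots(b-k)}\qquad(b>k) \tag{5}$$
shows that
$$\int_1^\infty(x-1)^{k-1}x^{-a-s}(C-x^s)\,dx=0. \tag{6}$$
Put $\rho(N)=(N-1)^kN^{-k-c}$, and define $W$ for $N>1$ by
$$\rho(N)W(N)=\int_1^N(x-1)^{k-1}x^{-a-s}(C-x^s)\,dx. \tag{7}$$
The substitution $x=1+\theta(N-1)$ shows that $W$ is smooth up to $N=1$, with $W(1)=(C-1)/k>0$. The right side of (7) first increases and then decreases to $0$, so $W>0$.

Using (6) to rewrite (7) as an integral over $[N,\infty)$, we obtain
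$$N^{1-s}W(N)=\frac1{a-k}-\frac{C}{a+s-k}N^{-s}+O(N^{-1})\qquad(N\to\infty). \tag{8}$$
In particular, $W\asymp N^{s-1}$ on $[1,\infty)$.

For any smooth $f$,
$$(\rho f)'=(N-1)^{k-1}N^{-a-s}\,Tf,\qquad Tf:=(N-1)(Nf'-cf)+kf .$$
Thus
$$TW=C-N^s,\qquad T(N^\lambda)=(k+c-\lambda)N^\lambda+(\lambda-c)N^{\lambda+1}. \tag{9}$$

**Step 2: counting zeros.** Let $\kappa>0$ and $\lambda\le0$, and put
$$R=T(W-\kappa N^\lambda)=C-N^s-\kappa(k+c-\lambda)N^\lambda-\kappa(\lambda-c)N^{\lambda+1}.$$
This sum is not identically zero. If $\lambda=0$, the term $N^s$ cannot cancel. If $\lambda<0$, the term $N^\lambda$ cannot cancel.

Suppose that $W-\kappa N^\lambda$ vanishes to order at least $d\ge2$ at some $N_0>1$. Then so does $Z=\rho\,(W-\kappa N^\lambda)$. Also $Z(1)=0$, and $Z(N)\to0$ as $N\to\infty$ if $\lambda<c$. On $(1,\infty)$, $Z'$ is $R$ times a positive smooth function. By Rolle's theorem, counting multiplicities,

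$$R\text{ has at least }d\text{ zeros in }(1,\infty),\text{ and at least }d+1\text{ if }\lambda<c. \tag{10}$$

Put $\eta(t)=\log W(e^t)$.

**Step 3: $\eta'<0$ on $(0,\infty)$.** Suppose that $\eta'(t_0)=0$ with $t_0>0$. Then (10) applies with $\lambda=0$, $\kappa=W(e^{t_0})$ and $d=2$. Here
$$R=\text{constant}-N^s+\kappa cN .$$

- If $c>0$, then $R$ has at least three zeros and at most two sign changes.
- If $c\le0$, then $R$ has at least two zeros and at most one sign change.

Both cases contradict (D). So $\eta'$ has no zero in $(0,\infty)$. It is negative there because $\eta\to-\infty$.

**Step 4: $\eta$ is concave and $\eta'\ge s-1$.** Suppose that $\eta''(t_0)=0$ with $t_0>0$. Then (10) applies with $\lambda=\eta'(t_0)<0$, $\kappa=e^{\eta(t_0)-\lambda t_0}$ and $d=3$.

- If $\lambda<c$, then $R$ has at least four zeros. It has at most four terms, hence at most three sign changes.
- If $\lambda\ge c$, then $R$ has at least three zeros. Only its constant term can be positive, so it has at most two sign changes.

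Both cases contradict (D). So $\eta''$ has constant sign on $(0,\infty)$.

By (8), the function $\eta(t)+(1-s)t$ has a finite limit at $+\infty$ and lies strictly below it for large $t$. A convex function with a finite limit at $+\infty$ is nonincreasing, so it cannot do this. The function is therefore concave. Having a finite limit, it is nondecreasing. Thus
$$\eta''\le0,\qquad s-1\le\eta'\le0. \tag{11}$$

**Step 5: definition of $\chi$.** Set
$$e^{-\chi(t)}=\int_0^\infty e^{\eta(t+x)-cx}dx .$$
Since $e^{\eta(t)}\asymp e^{(s-1)t}$ and $c+1-s>0$, the integral converges and $e^{-\chi(t)}\asymp e^{(s-1)t}$.

Differentiation shows that $\chi'(t)$ is a weighted average of the values $-\eta'(t+x)$. Hence $0\le\chi'\le1-s$ by (11).

Integrating $\partial_x\,e^{\eta(t+x)-cx}$ over $[0,\infty)$ gives $(c+\chi')e^{-\chi}=e^\eta$. So $\mu=e^{\eta+\chi}>0$, and (b) holds. Next,
$$\frac1{\mu(t)}=\int_0^\infty e^{\eta(t+x)-\eta(t)-cx}dx$$
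is nonincreasing in $t$, because $\eta$ is concave. So $\mu'\ge0$. Also $\mu'=\mu(\eta'+\chi')$ is bounded. This proves (a).

Finally, with $N=e^t$,
$$NW'-cW=e^{-\chi}(\mu'-\mu\chi'-c\mu)=e^{-\chi}(\mu'-\mu^2).$$
So (c) is the first identity in (9). ∎

## 5. Proof of Theorem A

We may assume $u\not\equiv0$. By a *solution* we mean a holomorphic $v$ with $Pv=u$. Put $c=a+s-1-k$. Define a finite measure $\nu$, and a function $N_h$ for each section $h$ of $\Lambda^m\otimes G$, by
$$d\nu=\frac{|u|^r}{|g|^{2a+r}}e^{-\psi}dV,\qquad N_h=\frac{|g|^2|h|^2}{|u|^2}.$$
Both are independent of frames and coordinates. Every solution has $N_v\ge1$ almost everywhere. The estimate (1) says
$$\int_XN_v^s\,d\nu\le C\,\nu(X). \tag{12}$$

Choose a hypersurface $H$ such that $Y=X\setminus H$ is Stein, the bundles $L,G,K_X$ are trivial on $Y$, and neither $g$ nor $u$ has a zero on $Y$. For this, take the zeros and poles of nonzero meromorphic sections of the three bundles, and the zeros of one nonzero component of each of $g$ and $u$. If $X$ is projective, add an ample divisor. We fix trivializations on $Y$ and use the notation of Section 3 there.

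### Step 1. A first solution in case 1

Here $c>0$. On $Y$ put
$$\phi_0=(1-s)\log|u|^2+(k+c)\varphi,\qquad\text{so that}\qquad|h|^2e^{-\phi_0-\psi}dV=N_h\,d\nu .$$
By (2) and Lemma 1, $\Theta_{\phi_0}\ge c\,\omega$. So (H) applies to $f=-\bar\partial v_0$ with $M=(k/c)|v_0|^2$. It gives a section $w$ of $S$ such that $v=v_0+w$ is a solution on $Y$ and
$$\int N_v\,d\nu\le\Big(1+\frac kc\Big)\nu(X). \tag{13}$$
In local frames near a point of $H$, the density $|u|^{r-2}|g|^{-2(k+c)}e^{-\psi}$ is bounded below by a positive constant. So $v$ is locally $L^2$ and extends holomorphically to $X$.

If $s=1$, then $a>k$ puts us in case 1, and $1+k/c=a/(a-k)=C$. This proves (1) for $r=2$. From now on assume $s<1$.

### Step 2. From a finite estimate to the sharp one

**Claim.** *Let $a>k$. If some solution on $X$ has $\int N_v^s\,d\nu<\infty$, then some solution satisfies (12).*

If $k=0$, then $m=p$ and $S=0$. So $N_v=1$ and there is nothing to prove. Assume $k\ge1$, and take $\chi,\mu,W$ from Proposition 3.

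*The minimizer.* The function
$$\Phi(N)=1+\int_1^NW(x)\,dx$$
is concave on $[1,\infty)$, and $\Phi(N)\asymp N^s$. We minimize $\int\Phi(N_v)\,d\nu$ over all solutions on $X$. The infimum is finite.

Along a minimizing sequence, the integrals $\int|v|^r|g|^{-2a}e^{-\psi}dV$ are bounded. The weight is locally bounded below by a positive constant and $|v|^r$ is psh, so the sequence is locally uniformly bounded. By Montel's theorem and Fatou's lemma, a minimizer $v$ exists.

*The weight.* On $Y$ the section $v$ has no zero, since $u$ has none. Hence
$$t=\log N_v=\varphi+\log|v|^2-\log|u|^2$$
is smooth and nonnegative on $Y$. Put
$$\phi=\chi(t)+(1-s)\log|u|^2+(k+c)\varphi,\qquad d\sigma=e^{-\phi-\psi}dV .$$
Then
$$
\begin{aligned}
i\partial\bar\partial\phi={}&(k+c+\chi')\,\omega+\chi''\,i\partial t\wedge\bar\partial t\\
&+\chi'\,i\partial\bar\partial\log|v|^2+(1-s-\chi')\,i\partial\bar\partial\log|u|^2 .
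\end{aligned}
$$
The last two terms are nonnegative because $0\le\chi'\le1-s$. So (3) holds.

For any section $h$, Proposition 3(b) gives
$$|h|^2d\sigma=e^{-\chi(t)}N_h\,d\nu\asymp N_v^{s-1}N_h\,d\nu=|h|^2|v|^{r-2}|g|^{-2a}e^{-\psi}dV. \tag{14}$$
Taking $h=v$ shows that $v\in L^2(\sigma)$.

In local frames near any point of $X$, the density $|v|^{r-2}|g|^{-2a}e^{-\psi}$ is bounded below by a positive constant. So by (14), every holomorphic $h\in L^2(\sigma)$ on $Y$ extends to $X$.

*Orthogonality.* Let $h\in L^2(\sigma)$ be a holomorphic section of $S$ on $Y$. For each $\varepsilon\in\mathbb C$, the section $v+\varepsilon h$ is then a solution on $X$. Minimality of $v$ and concavity of $\Phi$ give
$$
\begin{aligned}
0&\le\int\big(\Phi(N_{v+\varepsilon h})-\Phi(N_v)\big)d\nu\\
&\le\int W(N_v)\,(N_{v+\varepsilon h}-N_v)\,d\nu
=\int\mu(t)\big(|v+\varepsilon h|^2-|v|^2\big)d\sigma .
\end{aligned}
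$$
The last integral is finite because $\mu$ is bounded. Its part of first order in $\varepsilon$ must vanish, which is (4).

*Conclusion.* We have
$$|v_0|^2d\sigma=e^{-\chi(t)}d\nu,\qquad|v-v_0|^2d\sigma=(e^t-1)e^{-\chi(t)}d\nu .$$
Lemma 2 and Proposition 3(c) now give
$$0\le\int e^{-\chi}\big[k\mu-(e^t-1)(\mu^2-\mu')\big]d\nu=\int(C-N_v^s)\,d\nu .$$
This proves the Claim. Since $N_v^s\le N_v$, the Claim and (13) prove case 1.

### Step 3. Cases 2 and 3

Let $X'\Subset X$ be a connected Stein open set. We first find a solution on $X'$ with $\int_{X'}N_v\,d\nu<\infty$.

In case 2, choose a smooth semipositive metric $e^{-\vartheta}$ on $L^{-1}$, which exists because $X$ is Stein. Then $\gamma=|g|^2e^\vartheta$ is a global function, bounded on $X'$. By (SO) and compactness, $\int_{X'}\gamma^{-\varepsilon}d\nu<\infty$ for some $\varepsilon>0$. Apply Step 1 on $X'$ with $(a+\varepsilon,\psi+\varepsilon\vartheta)$ in place of $(a,\psi)$. It gives a solution with $\int_{X'}N_v\gamma^{-\varepsilon}d\nu<\infty$, which suffices.

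In case 3, Cartan's Theorem B gives $b_i\in H^0(X,L^{-1})$ with $\sum b_ig_i=1$. Then $v=(\sum b_ie_i)\wedge u$ is a solution, and $N_v\le|g|^2|b|^2$ is bounded on $X'$.

In both cases the Claim, applied on $X'$, gives a solution with $\int_{X'}N_v^s\,d\nu\le C\nu(X)$. Let $X'$ exhaust $X$. Montel's theorem and Fatou's lemma give (12).

### Step 4. Sharpness

On $X=\mathbb C^k\times\mathbb C^{n-k}$, with coordinates $(z',z'')$, take
$$g=(1,z_1,\dots,z_k,0,\dots,0),\qquad u=e_{p-m+2}\wedge\dots\wedge e_p,\qquad\psi=|z''|^2 .$$
Here $u=1$ if $m=1$. We have $Pu=0$ because $k+1\le p-m+1$.

Every solution satisfies $|v|\ge|u|/|g|=1$ on $\{z'=0\}$. Since $|v|^r$ is psh, its mean over every sphere $\{|z'|=\text{const}\}$, with $z''$ fixed, is at least $1$. So the ratio of the two integrals in (1) is at least
$$\frac{\int_{\mathbb C^k}(1+|z'|^2)^{-a}dV}{\int_{\mathbb C^k}(1+|z'|^2)^{-a-s}dV}.$$
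By (5), this equals $C$. (For $k=0$ both are $1$.)

Now let $k\ge1$ and $a\le k$. Replace $\mathbb C^k$ by a ball centred at $0$ whose radius tends to infinity. The numerator diverges, and $(1+|z'|^2)^{-s}\to0$ at infinity. So the ratio tends to infinity. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

**Exactness when $r\le2$ and $q\ge2p/r$.** The leftmost map is injective because $g\not\equiv0$. Let $1\le m\le p$, and let $u$ be a germ of $\Lambda^{m-1}\otimes\mathcal J_r(q-m+1)$ with $Pu=0$. Put $a=s(q-m)$. Then
$$a+s=sq-s(m-1)\ge p-m+1\ge k+1 .$$
By (SO), the right side of (1) is finite on a small ball when $a$ is replaced by some $a+\varepsilon$ with $\varepsilon>0$. Case 1 of Theorem A applies to $a+\varepsilon$. It gives $v$ with $Pv=u$ whose components lie in $\mathcal J_r(q-m)$.

This proves sufficiency when $p\le n$.

**Exactness when $r\le 2$, $p>n$ and $q\ge p-n+2n/r$.** Fix a point $x$. After a constant invertible linear change of the $g_i$, we may assume that $|g|\asymp|g'|$ near $x$, where $g'=(g_1,\dots,g_n)$. This is clear if $g(x)\ne0$. Otherwise it is the standard fact that $n$ general linear combinations of the generators of an ideal of $\mathcal O_{X,x}$ generate a reduction of it [HS, Chapter 8]. The linear change replaces the complex by an isomorphic one.

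Let $F_j$ be the subcomplex spanned by those $e_I$ that have at most $j$ indices larger than $n$. For $0\le j\le p-n$, the quotient $F_j/F_{j-1}$ is a direct sum of shifted copies of the complex $\mathrm{Skod}^r_{q-j}$ of $g'$. These are exact by the first part, since $q-j\ge2n/r$. So the whole complex is exact.

**The bound on $q$ is necessary.** Let $\ell=\min(n,p)$. On $\mathbb C^n$ take
$$\psi=0,\qquad g=(z_1,\dots,z_\ell,0,\dots,0),\qquad u=e_{\ell+1}\wedge\dots\wedge e_p,$$
with $u=1$ if $\ell=p$. Then $Pu=0$. If $q<p+(2/r-1)\ell$, then $r(q-p+\ell)<2\ell$, so $u$ is a section of $\Lambda^{p-\ell}\otimes\mathcal J_r(q-p+\ell)$. Its germ at $0$ is not in the image of $P$, since $g(0)=0$ and $u(0)\ne0$.

**Failure for $r>2$ and every $q$.** Choose a positive integer $D$ with $(r-2)D\ge rq$. On $\mathbb C^n$ take
$$g=(z_1,z_2,0,\dots,0),\qquad F=z_1^D-z_2^D,\qquad\psi=\log|F|^2 .$$
Then $|F|^r|g|^{-rq}e^{-\psi}=|F|^{r-2}|g|^{-rq}$ is bounded near $0$, so $F\in\mathcal J_r(q)_0$.

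The function $|F|^{-2}$ is not integrable near any point of $\{F=0\}\setminus\{g=0\}$. Hence every germ in $\mathcal J_r(q-1)_0$ vanishes on $\{F=0\}$. Since $F$ is reduced, every such germ is divisible by $F$. Surjectivity at the right end would therefore give $F\in(z_1,z_2)F$, which is impossible. ∎

## 7. The endpoint $r=2$, $q=p$

At the endpoint $a=k\ge1$, Theorem A shows that no estimate of the form (1) holds. For $r=2$, a single logarithm repairs this at every term of the complex. The case $m=1$ is contained in [T1].

**Proposition 4.** *Let $X\subset\mathbb C^n$ be a pseudoconvex domain, let $\psi$ be psh, and assume $|g|<1$. Let $1\le m\le p$ and $k=\min(n,p-m)$. If $u:X\to\Lambda^{m-1}$ is holomorphic, $Pu=0$, and the right side below is finite, then $Pv=u$ has a holomorphic solution with*
$$\int_X\frac{|v|^2}{|g|^{2k}}e^{-\psi}dV\le\int_X\Big(1+k\log\frac1{|g|^2}\Big)\frac{|u|^2}{|g|^{2k+2}}e^{-\psi}dV .$$

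For the weights of $\mathrm{Skod}^2_p$, apply this with $\psi+(p-m-k)\varphi$ in place of $\psi$.

*Proof.* Choose $g_i\not\equiv0$ and a Stein open set $Y\Subset X\setminus\{g_i=0\}$. On $Y$ take
$$t=\varphi,\qquad\phi=k\varphi-2\log(-\varphi),\qquad\mu(t)=-2/t .$$
Then (3) holds with equality, and
$$\mu^2-\mu'=2/t^2,\qquad d\sigma=t^2|g|^{-2k}e^{-\psi}dV .$$

The solutions in $L^2(Y,\sigma)$ form a closed affine subspace. It is nonempty, because it contains $e_i\wedge u/g_i$. The solution that minimizes $\int\mu(t)|v|^2d\sigma$ satisfies (4). Lemma 2 gives
$$\int_Y|v-v_0|^2|g|^{-2k}e^{-\psi}dV\le k\int_Y(-\varphi)|v_0|^2|g|^{-2k}e^{-\psi}dV .$$
Adding $\int_Y|v_0|^2|g|^{-2k}e^{-\psi}dV$ to both sides gives the estimate on $Y$.

Let $Y$ exhaust $X\setminus\{g_i=0\}$, and apply Montel's theorem and Fatou's lemma. The limit is locally $L^2$ on $X$, so it extends across $\{g_i=0\}$. ∎
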